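# Exact Strength of Noise-Sustained Currents over Topography in a Large Basin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean flow of barotropic quasigeostrophic turbulence over topography, with bottom friction and white random forcing, in a basin of large side $L$. No closure, ergodic hypothesis or weak-coupling expansion is used, and the estimates are uniform in the resolution. For any fixed friction, noise intensity and bounded band-limited topography $h$, the stationary distribution converges per unit area to a canonical equilibrium, and the mean vorticity tends to $-h$. The limiting current is therefore independent of the noise that sustains it. The first correction is of order $(\log L)^{-1/2}$, and we compute its coefficient. It violates the canonical linear relation between potential vorticity and streamfunction. The canonical prediction also fails for the basin-scale eddies. The limiting current survives for colored forcing whose spectrum does not vanish at zero wavenumber.

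## I. Introduction

Random forcing of zero mean can drive steady motion when nonlinearity acts together with a spatial asymmetry. In the ocean the sea floor supplies the asymmetry, and eddies drive currents correlated with the relief. Such states are out of equilibrium, so their strength is usually estimated from a closure or a maximum entropy assumption. Here we calculate it, with error bounds, for a barotropic model.

We first recall what is known. Salmon, Holloway and Hendershott [1] showed that the canonical equilibria of the inviscid truncated equations carry a mean flow with $\langle q\rangle=c\langle\psi\rangle$, where $q$ is the potential vorticity and $\psi$ the streamfunction. Bretherton and Haidvogel [2] obtained the same relation from enstrophy minimization. Forced flows were treated with closures by Herring and Holloway [3].

Alvarez, Hernández-García and Tintoré [4] considered white forcing and scale-independent friction. They found the currents in a simulation and proposed that the stationary state is approximately canonical, with parameters set by the balance of forcing and damping. Their later coarse-graining analysis [5,6] is of second order in the nonlinearity, and Ref. [6] describes the agreement with the canonical law as a numerical coincidence. More recently, Siegelman and Young [7] observed homogenization of the background potential vorticity in energetic unforced flows. Gallet [8] analyzed this regime, and its weakly forced version, under the minimum enstrophy hypothesis.

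The rigorous results known to us concern inviscid equilibria [9], a flat bottom, where the stationary law is explicit [10], or Galerkin models with an added random stirring [11]. None determines the forced mean flow over topography, or decides when the description of Ref. [4] is correct.

In this paper both questions are answered for a large basin. White vorticity forcing produces large eddies whose velocity variance grows like $\log L$, as in the guiding-center plasma of Taylor and McNamara [12]. These eddies sweep the fluid over the relief faster than friction can imprint the relief on $q$.

Two remarks on the origin of the method are needed. First, random sweeping is Kraichnan's idea [13], and Zimmerman [14] computed residual vorticity over topography for a *prescribed* tidal current. The new step is to prove that the nonlinear flow generates such a current itself, and that all other interactions are of lower order. Second, the entropy balance in Sec. III B is a standard tool [15,16], and the treatment of the small scales in Sec. III C uses the usual symmetrization of the Euler nonlinearity [10].

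Section II gives the model and the theorem, and Sec. III the proofs. Section IV compares the result with the canonical prediction. Section V discusses its scope.

## II. The Model and the Large-Basin Currents

The basin is $\Omega=(0,L)^2$, with $\psi=0$ on the walls. Write
$$\zeta=\nabla^2\psi,\quad q=\zeta+h,\quad u=\nabla^\perp\psi,\quad J(A,B)=\nabla^\perp A\cdot\nabla B,\quad G=(-\nabla^2)^{-1}.$$
The model of Ref. [4] is $\partial_t\zeta+J(\psi,q)=-\epsilon\zeta+F$, where $F$ is space-time white noise of intensity $D=2\epsilon T$.

We expand in $e_k=(2/L)\sin k_xx\,\sin k_yy$, with $k=(\pi/L)(m_1,m_2)$ and $m_i\ge1$, and retain the $N$ modes with $|k|\le k_{\max}$:
$$dq_k=\Big[\int_\Omega q\,J(\psi,e_k)-\epsilon(q_k-h_k)\Big]dt+\sqrt{2\epsilon T}\,dB_k .\tag{1}$$
The $B_k$ are independent Brownian motions. The Jacobian term conserves $\int|u|^2$ and $\int q^2$. It also preserves phase-space volume, since for every sine series $W$
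$$\int_\Omega e_k\,J(e_k,W)=0.\tag{2}$$
The noise is nondegenerate and the energy is a Lyapunov function. Hence there is a unique stationary distribution $\rho$, and all its moments are finite.

Brackets $\langle\cdot\rangle$ denote stationary averages and an overbar denotes the basin average. We put $\|A\|^2=\langle\overline{|A|^2}\rangle$, and $\|A\|_\infty$ is the supremum over positions and states.

Fix $\epsilon,M,T_0>0$ and $0<\kappa_1<\kappa_2$. A sine series is *admissible* if its wavenumbers lie in $[\kappa_1,\kappa_2]$ and it is bounded by $M$. We assume that $h$ is admissible (it may depend on $L$), that $0<T\le T_0$, and that $k_{\max}\ge2\kappa_2$. Unless stated otherwise, $C$, $L_0$ and the constants in $\lesssim$ and $O(\cdot)$ depend only on $\epsilon,M,T_0,\kappa_1,\kappa_2$. In particular they do not depend on $L$, $T$ or $k_{\max}$.

Let $\mu$ be the canonical law under which the $q_k$ are independent centered Gaussians of variance $T$. Define
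$$\sigma^2=\frac{T}{4\pi}\log L,\qquad \Gamma=\overline{h\langle q\rangle}.$$

**Theorem.** *The following hold for $L\ge L_0$.*

*(a) We have $\overline{(\langle\zeta\rangle+h)^2}\le\Gamma\le C/(1+\sigma)$. The relative entropy satisfies $H(\rho|\mu)/L^2\le\Gamma/2T$, and $q$ can be coupled to a field $\xi$ of law $\mu$ with $\|q-\xi\|^2\le\Gamma$. If $\overline{h^2}\ge m>0$, then also $\Gamma\ge C_m^{-1}/(1+\sigma)$ for $L\ge L_0(m)$.*

*(b) If $\sigma\ge2$, then for every admissible $f$*
$$\overline{f\langle q\rangle}=\sqrt{\frac\pi2}\,\frac{\epsilon}{\sigma}\;\overline{f\,|\nabla|^{-1}h}+O\big(\sigma^{-7/6}\sqrt{\log\sigma}\big).\tag{3}$$

*(c) For a basin mode $k=(\pi/L)(m_1,m_2)$ with fixed $m_1,m_2$, there is a centered Gaussian variable $\eta_k$ of variance $T$ with $\langle|\zeta_k-\eta_k|\rangle\le C_{m_1,m_2}(1+\sigma)^{-1/2}$.*

At fixed $\epsilon$ and $D$, the mean streamfunction is therefore
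$$\langle\psi_k\rangle\simeq\frac{h_k}{|k|^2}\left[1-\frac{2\pi\,\epsilon^{3/2}}{|k|\sqrt{D\log L}}\right],\tag{4}$$
in the tested sense of (3). By (a), along any sequence of growing basins with $\overline{h^2}\ge m$, the mean potential vorticity tends to zero in mean square if and only if $T\log L\to\infty$.

## III. Analytic Derivation

Sine series are extended to odd $2L$-periodic functions on the plane, so integrations by parts produce no boundary terms. We use three standard facts [17, Sec. 2.1]:

- $\|\nabla\phi\|_\infty\lesssim R\|\phi\|_\infty$ if $\phi$ has wavenumbers at most $R$ (Bernstein's inequality).
- Smooth compactly supported Fourier multipliers are bounded in the supremum norm.
- $\|e^{\tau\nabla^2}f\|_\infty\lesssim e^{-\tau/C}$ for admissible $f$.

Set
$$K=(\log L)^{-2},\quad \Lambda=4\kappa_2,\quad b=1+\sigma,\quad \ell=\log(2+\sigma),\quad \omega=\frac{\log\log L}{\log L},$$
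and take $L_0$ so large that $K<\kappa_1/4$. From $\log L=4\pi\sigma^2/T$ and $T\le T_0$ we get
$$b\lesssim\sqrt{\log L},\qquad T\log\log L=4\pi\sigma^2\omega\lesssim\ell .\tag{5}$$
For $K\le R\le\Lambda$, comparison with an integral gives
$$S_R:=L^{-2}\sum_{|k|\le R}|k|^{-2}=\frac{1}{2\pi}\log(RL)+O(1).$$

### A. The linear model at large scales

For the $n\le K^2L^2/4\pi$ modes with $|k|\le K$, introduce the stationary processes
$$d\eta_k=-\epsilon\eta_k\,dt+\sqrt{2\epsilon T}\,d\tilde B_k .$$
Here $\tilde B_k$ has correlation $\vartheta=1-L^{-4}$ with $B_k$ and is independent of the other noises. Taking $\vartheta<1$ keeps the joint diffusion $(q,\eta)$ nondegenerate. Averages now refer to its stationary law.

Put $\eta=\sum\eta_ke_k$, $\Psi=-G\eta$ and $U=\nabla^\perp\Psi$. The *sweeping flow* $U$ is exactly Gaussian. At every point $\langle|U|^2\rangle\lesssim\log L$ and $\langle|\nabla U|^2\rangle\lesssim K^2$.

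Its covariance $\Sigma(x)=\langle U\otimes U\rangle$ has entries
$$\Sigma_{11}=\frac T{\pi^2}\sum_{|k|\le K}\frac{m_2^2\,(1-\cos2k_xx)(1+\cos2k_yy)}{(m_1^2+m_2^2)^2},$$
$$\Sigma_{12}=-\frac T{\pi^2}\sum_{|k|\le K}\frac{m_1m_2\sin2k_xx\,\sin2k_yy}{(m_1^2+m_2^2)^2},$$
and symmetrically for $\Sigma_{22}$. The constant term is $\frac12TS_K$ times the identity. The other Fourier coefficients are $O(T/m_1)$, $O(T/m_2)$ or $O(T/(m_1^2+m_2^2))$, and these are square summable. Therefore
$$\|\Sigma-\sigma^2I\|\lesssim T\log\log L .\tag{6}$$

### B. The Fokker–Planck equation

Itô's formula for the energy and the potential enstrophy gives
$$\sum_k\frac{\langle\zeta_k^2\rangle-T}{|k|^2}=0,\qquad \sum_k\langle q_k^2\rangle=NT+L^2\Gamma .\tag{7}$$

We use the following theorem of Bogachev and Röckner [15]. Let a probability measure be stationary for $A:\nabla^2+\beta\cdot\nabla$, with $A$ constant and positive definite and $\beta$ square integrable. Then it has a weakly differentiable density $p$, and $\nabla\log p$ lies in the $L^2(p)$ closure of the gradients of test functions. Testing the stationary equation with $\log p$ is thus legitimate. For polynomial $\beta$ and finite moments it gives
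$$\langle\nabla\log p\cdot A\nabla\log p\rangle=-\langle\operatorname{div}\beta\rangle .\tag{8}$$

Apply this first to $q$ alone, where $A=\epsilon TI$ and $\operatorname{div}\beta=-\epsilon N$. Put $s^0_k=q_k+T\partial_{q_k}\log\rho$. Since $\langle q_k\partial_{q_k}\log\rho\rangle=-1$, Eqs. (7) and (8) give
$$\sum_k\langle(s_k^0)^2\rangle=\sum_k\langle q_k^2\rangle-2NT+NT=L^2\Gamma .$$
Because $\langle s^0\rangle=\langle q\rangle$, Jensen's inequality and then the Cauchy–Schwarz inequality yield
$$\overline{\langle q\rangle^2}\le\Gamma\le M^2 .\tag{9}$$
The Gaussian transport and logarithmic Sobolev inequalities [18], with $W_2$ the Wasserstein distance, state that
$$W_2(\rho,\mu)^2\le2TH(\rho|\mu)\le\sum_k\langle(s_k^0)^2\rangle .$$
This proves all of part (a) except the bounds on $\Gamma$ in terms of $\sigma$.

We also need a version that includes the sweeping flow. Let $\delta=\Gamma+TK^2$, so that $\delta\lesssim1$.

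**Lemma 1.** *Let $V$ be a field depending smoothly on $(q,\eta)$, with polynomial growth of $V$ and its derivatives. If $\sum_{K<|k|\le k_{\max}}\partial V_k/\partial q_k=0$, then*
$$|\langle\overline{qV}\rangle|\le\sqrt\delta\,\|V\| .$$
*Moreover, the part of $q$ with $|k|\le R$ has norm $\lesssim R$ for $R\ge\Lambda$. The part $u_<$ of $u$ with $|k|\le\Lambda$ satisfies*
$$\|u_<\|^2\le TS_\Lambda+C .\tag{10}$$

*Proof.* Let $p$ be the joint density. The diffusion matrix is $\epsilon T$ times the identity on the modes $|k|>K$, and is a separate positive block on the other variables. The divergence of the drift is $-\epsilon(N+n)$. So (8) implies
$$T\sum_{|k|>K}\langle(\partial_{q_k}\log p)^2\rangle\le N+n .$$
Define $s_k=q_k+T\partial_{q_k}\log p$ for $|k|>K$, and $s_k=q_k$ otherwise. By (7),
$$\sum_k\langle s_k^2\rangle\le\sum_k\langle q_k^2\rangle-2T(N-n)+T(N+n)=L^2\Gamma+3Tn\le L^2\delta .$$
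Integration by parts gives $\langle\overline{qV}\rangle=\langle\overline{sV}\rangle$, which proves the first claim.

For $|k|>K$, integration by parts also gives $\langle q_k^2\rangle-T=\langle s_kq_k\rangle$. Writing $r_k^2=\langle s_k^2\rangle$, we deduce
$$\langle q_k^2\rangle^{1/2}\le\sqrt T+r_k,\qquad |\langle q_k^2\rangle-T|\le\sqrt T\,r_k+r_k^2 .$$
The first inequality is trivial for $|k|\le K$, and summing its square proves the second claim. The other inequality, with $\sum_{|k|>\Lambda}|k|^{-4}\lesssim L^2$, gives
$$\sum_{|k|>\Lambda}\frac{|\langle q_k^2\rangle-T|}{|k|^2}\lesssim L^2 .$$
Since $\zeta_k=q_k$ for these modes, the energy balance in (7) yields (10). ∎

### C. The nonlinear terms

Write $\psi=\psi_q+\psi_h$, with $\psi_q=-Gq$ and $\psi_h=Gh$. Note that $\|\psi_h\|_\infty+\|\nabla\psi_h\|_\infty\lesssim1$. Let $Y=\|u_<-U\|^2$.

**Lemma 2.** *Let $W$ be a sine series with wavenumbers at most $2\kappa_2$. Suppose it depends smoothly, with bounded derivatives, only on $\eta$ and on the $q_k$ with $|k|\le K$. Then*
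$$|\langle\overline{q\,(u-U)\cdot\nabla W}\rangle|\lesssim\|\nabla W\|_\infty\sqrt\delta\,(1+\sqrt Y),\tag{11}$$
$$|\langle\overline{q\,J(\psi_q,W)}\rangle|\lesssim\|\nabla\nabla W\|_\infty\log L .\tag{12}$$

*Proof.* Let $\mathsf S$ be the symmetric part of $\nabla\nabla^\perp W$. For any finite sine series $a$, integration by parts gives
$$\overline{a\,J(-Ga,W)}=\mathcal B(a,a),\qquad \mathcal B(a,a')=\overline{\nabla Ga\cdot\mathsf S\nabla Ga'} .$$
Split $q=q_<+q_>$ at wavenumber $\Lambda$.

*Small scales.* We have $\mathcal B(q_>,q_>)=\overline{q\,\mathsf Mq_>}$, where
$$\mathsf M_{kl}=\int_\Omega\nabla Ge_k\cdot\mathsf S\nabla Ge_l\qquad(\Lambda<|k|,|l|\le k_{\max}).$$
The diagonal of $\mathsf M$ vanishes by (2), so Lemma 1 applies to $V=\mathsf Mq_>$.

Let $q^{(j)}$ be the part of $q$ with $2^j\Lambda<|k|\le2^{j+1}\Lambda$. By Lemma 1, $\|\nabla Gq^{(j)}\|\lesssim1$. The field $\mathsf S\nabla Gq^{(j)}$ has wavenumbers at least $2^{j-1}\Lambda$, so $\|\mathsf Mq^{(j)}\|\lesssim2^{-j}\|\mathsf S\|_\infty$. Summing over $j\ge0$,
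$$|\langle\mathcal B(q_>,q_>)\rangle|\lesssim\sqrt\delta\,\|\nabla\nabla W\|_\infty .\tag{13}$$

*Proof of (12).* The remaining terms are $\mathcal B(q_<,q_<)$ and $2\mathcal B(q_<,q_>)=2\mathcal B(q_<,q^{(0)})$. By (10), $\|\nabla Gq_<\|^2\lesssim\log L$. The Cauchy–Schwarz inequality gives (12).

*Proof of (11).* With $u_>=-\nabla^\perp Gq_>$, the quantity to be averaged is
$$\overline{q\,(u_<-U)\cdot\nabla W}+\overline{q_<\,u_>\cdot\nabla W}+\mathcal B(q_>,q_>).$$
For the first term use Lemma 1 with $V=(u_<-U)\cdot\nabla W$. Its divergence vanishes by (2), and $\|V\|\le\|\nabla W\|_\infty\sqrt Y$.

For the second, let $V$ be the part of $u_>\cdot\nabla W$ with $|k|\le\Lambda$. Its divergence vanishes because it does not depend on the $q_k$ with $K<|k|\le\Lambda$. Only $q^{(0)}$ contributes to it, so $\|V\|\lesssim\|\nabla W\|_\infty$.

The third term is covered by (13) and Bernstein's inequality. ∎

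### D. The flow stays close to the sweeping flow

At fixed $T$, both $u_<$ and $U$ have energy density of order $\log L$. Their difference is much smaller.

**Lemma 3.** $Y\lesssim\ell$.

*Proof.* Let $X=\overline{u\cdot U}=\overline{\zeta\,G\eta}$. Then $Y=\|u_<\|^2+TS_K-2\langle X\rangle$. By Itô's formula, the drift of $X$ is
$$2\epsilon\vartheta TS_K-2\epsilon X-\overline{q\,J(\psi_q,\Psi)}+\overline{q\,U\cdot\nabla\psi_h}.\tag{14}$$

To apply (12) we remove the rare states in which $\nabla U$ is large. Put
$$Z=\sum_{i,j}\int_\Omega\cosh\frac{\partial_i\partial_j\Psi}{K},\qquad \theta=\theta_0(Z/L^3),$$
where $\theta_0$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Each $\partial_i\partial_j\Psi(x)/K$ is Gaussian with bounded variance. Hence $\langle Z^r\rangle\le C_rL^{2r}$, and the event $Z>L^3$ has probability at most $C_rL^{-r}$ for every $r\ge1$.

By Bernstein's inequality, $|\partial_i\partial_j\Psi|$ is at least half its maximum on a unit disc. At least a quarter of this disc can be taken inside $\Omega$. So $Z\le2L^3$ forces $|\nabla\nabla\Psi|\lesssim K\log L$ everywhere. Then (12) gives
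$$|\langle\overline{q\,J(\psi_q,\theta\Psi)}\rangle|\lesssim K\log^2L=1 .$$

Now use the stationarity of $\theta X$. The first two derivatives of $\theta$ are bounded by a power of $L$ and vanish unless $Z>L^3$. The terms containing them are polynomial in $\eta$ and at most linear in $q_<$. By the Cauchy–Schwarz inequality, their averages are $O(1)$. For the same reason, $\theta$ may be replaced by $1$ in the first, second and fourth terms of (14). Thus
$$2\epsilon\langle X\rangle=2\epsilon\vartheta TS_K+\langle\overline{q\,U\cdot\nabla\psi_h}\rangle+O(1).$$

Stationarity of $\overline{q\psi_h}$, together with (9), gives
$$\langle\overline{q\,u\cdot\nabla\psi_h}\rangle=\epsilon\,\overline{\langle\zeta\rangle\psi_h}=O(1).$$
Subtracting (11) with $W=\psi_h$, we find $|\langle\overline{q\,U\cdot\nabla\psi_h}\rangle|\lesssim1+\sqrt Y$. With (10),
$$Y\le T(S_\Lambda-S_K)+C(1+\sqrt Y).$$
Since $T(S_\Lambda-S_K)\lesssim T\log\log L\lesssim\ell$, the lemma follows. ∎

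### E. The mean potential vorticity

For admissible $f$ and $v\in\mathbb R^2$, define
$$w(x,v)=\int_0^\infty e^{-\epsilon t}\,\big(e^{\tau(t)\nabla^2}f\big)\big(x+a(t)v\big)\,dt,$$
where
$$a(t)=\frac{1-e^{-\epsilon t}}\epsilon,\qquad \tau(t)=\epsilon\sigma^2\int_0^ta(t')^2\,dt' .$$
This function solves
$$\epsilon w-v\cdot\nabla_xw+\epsilon v\cdot\nabla_vw-\epsilon\sigma^2\nabla_v^2w=f .\tag{15}$$
Indeed, on each Fourier mode the operator on the left acts on the integrand as $-\partial_t$.

We have $a\le t$ and $\tau\gtrsim\sigma^2\min(t^3,t)$. The decay of the heat semigroup therefore bounds the $v$-derivatives of order $j=0,1,2$:
$$\|\partial_v^jw\|_\infty\lesssim\int_0^\infty t^je^{-\epsilon t-\tau(t)/C}dt\lesssim b^{-2(j+1)/3}.\tag{16}$$

Let $\chi$ be a smooth radial Fourier multiplier, equal to $1$ on $[\kappa_1,\kappa_2]$ and supported in $[\kappa_1/2,2\kappa_2]$. Put
$$\tilde w(x)=w(x,U(x)),\qquad W=\chi\tilde w .$$
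The reflection symmetries of $f$ and $U$ make $\tilde w$ odd in both coordinates. So $W$ is a sine series of retained modes, with $\|\nabla W\|_\infty\lesssim b^{-2/3}$.

Apply Itô's formula to $\overline{qW}=\overline{(\chi q)\tilde w}$. There is no cross variation, because $\chi q$ contains no modes with $|k|\le K$. The drift is
$$\overline{q\,u\cdot\nabla W}-\epsilon\,\overline{qW}+\epsilon\,\overline{h\tilde w}+\epsilon\,\overline{q\,\chi\big(\Sigma:\nabla_v\nabla_vw-U\cdot\nabla_vw\big)} .$$
Write $u=U+(u-U)$, commute $U\cdot\nabla$ with $\chi$, and use (15) and $\chi f=f$. Stationarity gives the exact identity
$$\overline{f\langle q\rangle}=\epsilon\langle\overline{h\tilde w}\rangle+\langle\overline{q\,(u-U)\cdot\nabla W}\rangle+\langle\overline{q\mathcal R}\rangle,\tag{17}$$
where
$$\mathcal R=[U\cdot\nabla,\chi]\tilde w+\chi\big\{(U\cdot\nabla U)\cdot\nabla_vw+\epsilon(\Sigma-\sigma^2I):\nabla_v\nabla_vw\big\}.$$

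*Error terms.* By Lemmas 2 and 3, the second term on the right of (17) is $O(b^{-2/3}\sqrt{\ell\delta})$.

If $\check\chi$ is the kernel of $\chi$, the commutator in $\mathcal R$ equals
$$\int_{\mathbb R^2}\nabla\check\chi(y)\cdot\big(U(x)-U(x-y)\big)\,\tilde w(x-y)\,dy .$$
Its norm is $\lesssim\|w\|_\infty\|\nabla U\|\lesssim b^{-2/3}K$. Gaussian moment bounds give $\|U\cdot\nabla U\|\lesssim K\sqrt{\log L}\lesssim1$. With (5), (6) and (16), this yields $\|\mathcal R\|\lesssim b^{-2/3}$. Since $\mathcal R$ depends only on $\eta$, Lemma 1 bounds the last term of (17) by $Cb^{-2/3}\sqrt\delta$.

*Main term.* The vector $U(x)$ is Gaussian with covariance $\Sigma(x)$. Interpolate linearly between $\Sigma(x)$ and $\sigma^2I$. By (5), (6) and (16), the main term changes by at most $Cb^{-2}T\log\log L\lesssim\omega$.

For covariance $\sigma^2I$, averaging over $v$ increases the heat time to
$$\tau+\tfrac12\sigma^2a^2=\sigma^2\epsilon^{-2}(\epsilon t-1+e^{-\epsilon t}).$$
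The main term becomes $\overline{f\,\mathcal F(|\nabla|)h}$, where $\mathcal F$ is the central value of Kubo's line shape [19]:
$$\mathcal F(\kappa)=\int_0^\infty\exp\Big[-r-\frac{\sigma^2\kappa^2}{\epsilon^2}\,(r-1+e^{-r})\Big]dr .$$
On $[\kappa_1,\kappa_2]$ we have $b^{-1}\lesssim\mathcal F\lesssim b^{-1}$. For $\sigma\ge2$, Laplace's method gives
$$\mathcal F(\kappa)=\sqrt{\frac\pi2}\,\frac{\epsilon}{\sigma\kappa}+O(\sigma^{-2}).\tag{18}$$

Collecting the estimates, and using $\sqrt\delta\le\sqrt\Gamma+C\omega$, we obtain
$$\Big|\overline{f\langle q\rangle}-\overline{f\,\mathcal F(|\nabla|)h}\Big|\lesssim b^{-2/3}\sqrt{\ell\,\Gamma}+\omega .\tag{19}$$
By (5), $\omega\lesssim b^{-7/6}$, and $b\omega\to0$ uniformly as $L\to\infty$.

**Proof of (a).** Take $f=h$ in (19). Young's inequality gives
$$\Gamma\lesssim b^{-1}+\ell b^{-4/3}+\omega\lesssim b^{-1}.$$
If $\overline{h^2}\ge m$, the same estimate gives $m\lesssim b\Gamma+\sqrt{b\Gamma}+b\omega$. For $L\ge L_0(m)$, this bounds $b\Gamma$ from below. ∎

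**Proof of (b).** Insert $\Gamma\lesssim b^{-1}$ in (19), and use (18) with Parseval's identity. ∎

**Proof of (c).** Here constants may depend on $m_1,m_2$. We may assume $|k|\le K$, since otherwise $L$ is bounded and the claim follows from Lemma 1.

Put $z=\zeta_k-\eta_k$ and $\Phi(z)=(z^2+L^{-4})^{1/2}$. Then $|\Phi'|\le1$, $\Phi''\le L^2$ and $z\Phi'\ge|z|-L^{-2}$. The noise in $z$ has intensity $4\epsilon TL^{-4}$. With $W=\Phi'(z)e_k$, stationarity of $\Phi(z)$ gives
$$\epsilon\langle|z|\rangle\le CL^{-2}+L^2\big|\langle\overline{q\,J(\psi_q,W)}\rangle\big|+L^2\big|\langle\overline{q\,J(\psi_h,W)}\rangle\big| .$$
Now $\|\nabla W\|_\infty\lesssim L^{-2}$ and $\|\nabla\nabla W\|_\infty\lesssim L^{-3}$. By (12), the second term is $O(L^{-1}\log L)$. By Lemma 1, the third is $O(\sqrt\delta)$. Both are $O(b^{-1/2})$. ∎

### F. Colored forcing

The limiting current does not require white noise.

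**Proposition.** *Replace $T$ in (1) by $T(|k|)$, where $T(\cdot)$ is a fixed continuous function with $T(0)>0$ and $0\le T(r)\le T_0(1+r)^{-3}$. For large $L$, every stationary distribution and every admissible $f$ satisfy*
$$\big|\overline{f(\langle\zeta\rangle+h)}\big|\lesssim(\log L)^{-1/3}(\log\log L)^{1/2}.$$
*The constant may depend on $T(\cdot)$, but not on $k_{\max}$.*

*Proof.* Drive $\eta_k$ by exactly the same noise as $q_k$, so that $\vartheta=1$. Define
$$\sigma^2=\frac1{2L^2}\sum_{|k|\le K}\frac{T(|k|)}{|k|^2},$$
which is comparable to $\log L$. The computation leading to (6) gives $\|\Sigma-\sigma^2I\|\lesssim1$. The two balances corresponding to (7) give $\|q\|\lesssim1$ and $\|u\|^2=2\sigma^2+O(\log\log L)$.

Set $Y=\|u-U\|^2$. Estimates (11) and (12), with $\delta$ replaced by a constant, now follow directly from the Cauchy–Schwarz inequality and the formula for $\mathcal B$. The proof of Lemma 3 then gives $Y\lesssim\log\log L$.

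Identity (17) is unchanged. Its first and third terms are $O(\sigma^{-2/3})$, by (16) and $\|\mathcal R\|\lesssim\sigma^{-2/3}$. Its second term is $O(\sigma^{-2/3}\sqrt Y)$. ∎

The hypothesis $T(0)>0$ cannot simply be dropped. For $T(|k|)\propto|k|^2$ on the retained modes, the Gibbs law of the energy is stationary and there is no mean flow [6].

## IV. Comparison with the Canonical Equilibrium

We return to white forcing, fix $T$, and assume $\overline{h^2}\ge m$. The canonical laws of Refs. [1,4] have density proportional to
$$\exp\Big[-\frac1{2T'}\int_\Omega\big(q^2+c|u|^2\big)\Big].$$
They satisfy $\langle q\rangle=c\langle\psi\rangle$, and $\zeta_k$ has variance $T'|k|^2/(|k|^2+c)$.

Part (a) shows that the correct small-scale variance is $T'=T$. With this choice, the energy balance (7) determines $c$ through
$$T\sum_k\frac{c}{|k|^2(|k|^2+c)}=\sum_k\frac{|k|^2h_k^2}{(|k|^2+c)^2}.\tag{20}$$
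Divide by $L^2$. The left side increases with $cL^2$, is $O(cL^2)$, and diverges when $cL^2$ and $N$ do. The right side decreases with $c$ and lies between two positive constants for $0\le c\le1$. Hence $cL^2$ stays between two positive constants as $L\to\infty$. Three conclusions follow.

**The canonical state is exact per unit area.** Its squared Wasserstein distance from $\mu$ is at most
$$c^2\sum_k\frac{T+h_k^2}{|k|^4}=O(1).$$
By (a), its squared distance from $\rho$, divided by $L^2$, is $O((\log L)^{-1/2})$. This proves the proposal of Ref. [4] in the large-basin limit.

**The linear relation fails at the next order.** Equation (3) says that on the topographic band
$$\langle q\rangle\simeq\sqrt{\frac\pi2}\,\frac\epsilon\sigma\,|\nabla|\langle\psi\rangle ,$$
so the effective $c$ is proportional to the wavenumber. For example, let $h=h_1+h_2$ with $h_j=\sin jx\,\sin jy$ and $L\in\pi\mathbb N$. The ratios $\overline{h_j\langle q\rangle}/\overline{h_j\langle\psi\rangle}$ for $j=2$ and $j=1$ then differ by a factor tending to $2$. Every canonical law, however its parameters are fitted, makes them equal.

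**The canonical state fails at the basin scale.** The law selected by (20) pays for the mean flow by lowering the variance of the gravest modes by a fixed fraction of $T$. By (c), these modes actually converge in law to Gaussians with the full variance $T$.

## V. Discussion

In a large basin, a canonical state emerges without any assumption that the inviscid dynamics is ergodic. Friction generates potential vorticity at the rate $\epsilon h$, and the large eddies remove its correlation with the relief in a time of order $1/(\sigma|k|)$. The ratio of these rates is the correction in (4). The remaining interactions are of lower order because the sweeping velocity itself diffuses. This destroys even resonant correlations within a time of order $\sigma^{-2/3}$, which is the content of (16).

The effect is nonperturbative in the noise. Any $D>0$ gives the same limiting streamfunction $Gh$, although the fluid comes to rest when $D=0$. This flow follows the isobaths exactly for topography with a single wavenumber magnitude. In general it follows the contours of the smoothed relief $Gh$.

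The result has three limitations. The convergence is logarithmic in $L$, and $\epsilon$ is held fixed. The simulation of Ref. [4], where $c^{-1/2}$ is shorter than the topographic scales, lies outside the asymptotic regime, and we make no claim about the accuracy of the canonical law there. Finally, our bounds on the mean fields pass to every limit $k_{\max}\to\infty$, but we do not address uniqueness for the untruncated equation.
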